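\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\rr}{\mathfrak r}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cok}{Coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
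\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{props}{Properties}
\newtheorem*{ex}{Example}

\begin{document}

\title{Euler Characteristics and Ranks of Compact Iwasawa Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a compact $p$-adic Lie group, and let $\Lambda(G)=\Z_p[[G]]$ be its Iwasawa algebra. Howson \cite[Theorem 1.1]{Ho} proved that
\begin{equation}\label{main}
\rk_{\Lambda(G)}(M)=\sum_{i\ge0}(-1)^i\rk_{\Z_p}H_i(G,M)
\end{equation}
when $G$ is torsion free (equivalently, pro-$p$ with no element of order $p$) and $M$ is finitely generated. Both sides make sense for any compact module, and arithmetic supplies compact modules which are not finitely generated but for which both sides are finite. Howson observed that the two sides agree for certain dual Selmer groups of this kind \cite[\S2.2]{Ho}, but had no general reason for the agreement.

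In this paper we determine exactly when finite generation can be dropped. Formula (\ref{main}) holds for \emph{every} compact module for which both sides are finite if and only if $G$ is torsion free and acts unipotently on the soluble radical of its Lie algebra. There is no restriction on $p$. The condition holds for all torsion free compact open subgroups of connected reductive groups, and this explains Howson's observation. For every other torsion free group which fails the condition, we construct a compact torsion module with non-zero Euler characteristic.

The later developments of (\ref{main}) known to us all concern finitely generated modules. Lim \cite{Li} allows more general coefficient rings. Ardakov and Wadsley \cite{AW1} compute Euler characteristics of $p$-torsion modules over groups with torsion. Wadsley \cite{Wa} characterises the groups for which finiteness of $H_0$ forces finiteness of all the homology. Fu \cite{Fu} estimates the individual terms after twisting by algebraic representations of products of $\mathrm{SL}_2$.

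The first section states the theorem and shows that a compact module of finite rank is an extension of a module with non-zero global annihilator by a finitely generated one. The second shows that, for the groups above, modules with non-zero annihilator contribute nothing to the Euler characteristic. The third constructs the counterexamples.

\section{Ranks of Compact Modules}

\subsection{Modules of finite rank}

Modules are left modules and ideals are two-sided, unless we say otherwise. We write $\g$ for the Lie algebra of $G$ and $\rr$ for its soluble radical. For any $\Lambda(G)$-module $M$ put
\[
\cH_i(G,M)=\Q_p\otimes_{\Z_p}\Tor_i^{\Lambda(G)}(\Z_p,M).
\]
This vanishes for $i>\dim G$. The ring $\Lambda(G)$ is Noetherian, so $\Z_p$ has a resolution by finitely generated free modules. Hence $\cH_i(G,M)=\Q_p\otimes H_i(G,M)$ when $M$ is compact.

\begin{defn}
If $G$ is torsion free then $\Lambda(G)$ is a domain \cite{Ne}, with a skew field of fractions $K(G)$, and we put $\rk_{\Lambda(G)}(M)=\dim_{K(G)}K(G)\otimes_{\Lambda(G)}M$. For general $G$ we take the rank over a torsion free open subgroup and divide by its index. If all the $\cH_i(G,M)$ are finite dimensional we put
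\[
\chi_*(G,M)=\sum_{i\ge0}(-1)^i\dim_{\Q_p}\cH_i(G,M)
\]
and say, following \cite{Ho}, that $M$ has \emph{finite homological rank}.
\end{defn}

\begin{thm}\label{A}
The following are equivalent for a compact $p$-adic Lie group $G$.
\begin{enumerate}
\item[(i)] Every compact $\Lambda(G)$-module $M$ of finite rank and finite homological rank satisfies $\rk_{\Lambda(G)}(M)=\chi_*(G,M)$.
\item[(ii)] $G$ is torsion free, and $\Ad(g)$ is unipotent on $\rr$ for every $g\in G$.
\end{enumerate}
\end{thm}

We record two consequences before turning to the proof.

\begin{cor}\label{red}
Let $G$ be torsion free. Then (i) holds if $\g$ is semisimple, if $G$ is nilpotent, or if $G$ is open in the group of points of a connected reductive group over a finite extension of $\Q_p$.
\end{cor}

For the second, let $p\ge5$ and let $\mathcal E$ be an elliptic curve without complex multiplication over a number field $F\supset\mu_p$. Put $F_\infty=F(\mathcal E[p^\infty])$ and $H=\mathrm{Gal}(F_\infty/F^{cyc})$. Write $X(L)$ for the dual of the $p^\infty$-Selmer group over $L$, and $r$ for the number of primes of $F^{cyc}$ of split multiplicative reduction. Howson \cite[Theorem 2.8]{Ho} proves that
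\[
\chi_*(H,X(F_\infty))=\rk_{\Z_p}X(F^{cyc})+r .
\]
She assumes that $\mathcal E$ is not potentially supersingular at any prime above $p$, and that her Conjecture 2.5 (surjectivity of the localisation map and vanishing of $H^2$) holds over $F^{cyc}$ and $F_\infty$.

\begin{cor}
Make these assumptions, and suppose that $H$ is pro-$p$. If the $\Lambda(H)$-rank of $X(F_\infty)$ is finite, then it equals $\rk_{\Z_p}X(F^{cyc})+r$.
\end{cor}

Indeed $H$ is then a torsion free open subgroup of $\mathrm{SL}_2(\Z_p)$. We do not settle the question, raised in \cite{CH}, of whether this rank is always finite.

The first step towards Theorem \ref{A} holds for every torsion free group. Its proof is in the spirit of Kaplansky's category argument for locally algebraic operators and of Amitsur's lemma on locally dependent operators \cite{Am}.

\begin{prop}\label{baire}
Let $G$ be torsion free and let $M$ be a compact $\Lambda(G)$-module of finite rank. Then $M$ has a finitely generated submodule $N$ such that $M/N$ is killed by a non-zero ideal of $\Lambda(G)$.
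\end{prop}

\begin{proof}
Write $\Lambda=\Lambda(G)$, with maximal ideal $\fm$. Finitely generated submodules are closed. So, dividing by a free submodule of maximal rank, we may assume that $M$ is torsion.

For each $k$ and each coset $c\in\Lambda/\fm^k$, the set
\[
M_c=\{m\in M: am=0\text{ for some }a\in c\}
\]
is closed, because $c$ is compact. There are countably many of these sets. By Baire's theorem there is $m\in M$ lying on the boundary of none of them. Choose $a\ne0$ with $am=0$.

Let $x\in M$, and let $L$ be the left ideal of those $b\in\Lambda$ such that $p^jbx\in\Lambda m$ for some $j$. Fix $k$. The point $m$ is interior to $M_{a+\fm^k}$, and $m+p^jx\to m$ as $j\to\infty$. Hence $b(m+p^jx)=0$ for some $j$ and some $b\in a+\fm^k$, and this $b$ lies in $L$. Since $L$ is closed and $k$ is arbitrary, $a\in L$.

Thus the compact abelian group $a(M/\Lambda m)$ is a torsion group. By Baire's theorem again it has finite exponent $p^j$. The annihilator of $M/\Lambda m$ therefore contains $p^ja\neq0$.
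\end{proof}

\begin{ex}
Finite homological rank does not imply finite rank. Let a generator of $G=\Z_p$ act on $M=\Z_p[[s]]$ as multiplication by $1+ps$. Then $\chi_*(G,M)=1$. The module $M$ is torsion free over $\Lambda(G)$, and is not finitely generated because $M/\fm M=\mathbb F_p[[s]]$. If its rank were finite, Proposition \ref{baire} would give $a\ne0$ with $aM\cong M$ finitely generated. So its rank is infinite.
\end{ex}

\subsection{Completed enveloping algebras}

Let $E$ be a finite extension of $\Q_p$ with ring of integers $\cO$. A subscript $E$ denotes extension of scalars. By a \emph{lattice} in a Lie algebra over $E$ we mean an $\cO$-lattice $\cL$ with $[\cL,\cL]\subset p\cL$. Let $D(\cL)^\circ$ be the $p$-adic completion of $U(\cL)$, and put $D(\cL)=D(\cL)^\circ[1/p]$. This is a Banach algebra in which the Poincar\'e--Birkhoff--Witt monomials form an orthonormal basis, and $D(\cL)^\circ/p$ is a commutative polynomial ring. We use the same language for $\Z_p$-lattices in $\g$, writing $D(\cL)$ for $D(\cO\otimes\cL)$.

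Put $q=p$ for odd $p$, and $q=4$ for $p=2$. We need the following standard facts; see \cite[\S\S2, 4]{ST} and \cite[\S\S3, 10]{AW2}.

\begin{props}\leavevmode
\begin{enumerate}
\item The rings $D(\cL)^\circ$ and $D=D(\cL)$ are Noetherian. Finitely generated $D$-modules are canonically Banach spaces, and their submodules are closed. The ring $D$ is flat on both sides over the ordinary enveloping algebra.
\item If $\cL$ is a sufficiently small lattice in $\g$, then $G_0=\exp(q\cL)$ is an open subgroup of $G$. The exponential series defines an injective ring homomorphism $\Lambda(G_0)\to D$, which is flat on both sides \cite[Proposition 4.7]{ST}. In the notation of that paper, $D=D_{1/p}(G_0,E)$. Any open subgroup of $G_0$ spans a dense subspace of $D$.
\end{enumerate}
\end{props}

We have $\Z_p\otimes_{\Lambda(G_0)}D=D/\g D=E$. So flat base change gives natural isomorphisms
\begin{equation}\label{bc}
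E\otimes\cH_*(G_0,M)=H_*(\g_E,D\otimes_{\Lambda(G_0)}M),\qquad \cH_*(G_0,V)=H_*(\g_E,V)
\end{equation}
for all $\Lambda(G_0)$-modules $M$ and all $D$-modules $V$.

We shall also use two simple remarks. First, if $I$ is an ideal of $\Lambda(G_0)$ then $DI$ is an ideal of $D$, since it is closed and stable under right multiplication by $G_0$. Secondly, if $G$ is torsion free and $G'$ is open in $G$, then every non-zero ideal $I$ of $\Lambda(G)$ meets $\Lambda(G')$ non-trivially, since $\Lambda(G)/I$ has rank zero over $\Lambda(G')$.

\section{Groups Acting Unipotently on the Radical}

Throughout this section $G$ satisfies condition (ii) of Theorem \ref{A}. Every element of $\g$ then acts nilpotently on $\rr$. So $\rr$ is nilpotent and a Levi subalgebra acts trivially on it. Thus
\[
\g=\s\times\rr,\qquad \s=\s_1\times\dots\times\s_k,
\]
with each $\s_i$ simple over $\Q_p$. Choose a small $G$-stable lattice $\cL=\cL_\s\oplus\cL_\rr$, so that $G_0=\exp(q\cL)$ is open and normal in $G$. Choose $E$ splitting $\s$, with $[E:\Q_p]\ge\dim\s$. Put $D=D(\cL)$ and $A=D(\cL_\rr)$.

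\subsection{Annihilators}

\begin{defn}
A \emph{special ideal} is either an ideal of finite codimension in one of the algebras $U(\s_{i,E})$, or a non-zero ideal of $A$.
\end{defn}

\begin{prop}\label{ann}
Let $V$ be a $D$-module killed by a non-zero ideal of $\Lambda(G_0)$. Then $V$ has a finite filtration by $D$-submodules in which each factor is killed by a special ideal.
\end{prop}

The plan of studying ideals of Iwasawa algebras through highest weight modules for $D$ is due to Ardakov and Wadsley \cite{AW3}, who proved that Verma modules are faithful for split groups. It was continued by Stanciu \cite{St} and Mann \cite{Ma1,Ma2}. We need non-split groups, a nilpotent factor and all primes, so we give a full proof.

\begin{lem}\label{gen}
There is a triangular decomposition $\s_E=\n^-\oplus\ft\oplus\n$ with the following property. For each $i$ and each simple root $\alpha$ of $\s_{i,E}$, the coordinate $\xi_\alpha$ along the root space of $-\alpha$ is injective as a map $\s_i\to E$.
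\end{lem}

\begin{proof}
Let $\mathbf S$ be the simply connected group with Lie algebra $\s$. Start with any triangular decomposition and conjugate it by $a\in\mathbf S(E)$. It suffices that the forms $\tau\circ\xi_\alpha$, for $\tau:E\to\overline\Q_p$, span $\mathrm{Hom}(\s_i,\overline\Q_p)$. This is a Zariski open condition on $(\tau a)_\tau\in\prod_\tau\mathbf S(\overline\Q_p)$.

Each $\tau\circ\xi_\alpha$ is a non-zero form on one absolutely simple factor of $\s_i$. The Galois group permutes these factors transitively, and $[E:\Q_p]\ge\dim\s_i$. So each factor receives at least as many forms as its dimension. Its coadjoint representation is irreducible, so the open condition is non-empty. Finally $\mathbf S(E)$ is Zariski dense in the connected group $\mathrm{Res}_{E/\Q_p}\mathbf S_E$, so the conditions for all $\alpha$ can be met at once.
\end{proof}

Fix such a decomposition, and a Chevalley basis adapted to it, with the usual elements $e_\alpha,f_\alpha,h_\alpha$. Let $\s_\cO$ be the $\cO$-span of this basis and put $\n_\cO=\n\cap\s_\cO$. Choose $m\ge1$ such that $\cL'=p^m\s_\cO\oplus\cO\cL_\rr$ lies in $\cO\cL$. Put $D'=D(\cL')\subset D$, and let $D_\ft$ be the closure of $U(\ft\times\rr_E)$ in $D'$.

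By the inverse function theorem we can choose an open subgroup $S\times R$ of $G_0$ inside $\exp(q\cL')$, with $S=\prod S_i$ and with $S_i$, $R$ having Lie algebras $\s_i$, $\rr$, such that each $s\in S$ factors in $D'$ as
\begin{equation}\label{gauss}
s=\exp(y^-(s))\,t(s)\exp(y^+(s)).
\end{equation}
Here $y^-(s)\in\n^-$, $y^+(s)\in\n$ and $\log t(s)\in\ft$ lie in $q\cL'$ and depend analytically on $s$. For a simple root $\alpha$ of $\s_{i,E}$, let $\eta_\alpha(s)$ be the coefficient of $f_\alpha$ in $y^-(s)$. It depends only on the component of $s$ in $S_i$, and its derivative at $1$ is $\xi_\alpha$. After shrinking $S_i$ we may therefore assume that \emph{$\eta_\alpha$ is injective on $S_i$}.

Let $V$ be as in Proposition \ref{ann}, and let $B$ be the quotient of $D'$ by the annihilator of $V$. The kernel $I$ of $\Lambda(S\times R)\to B$ is non-zero. Let $C=B\otimes\bigwedge\n$ be the Chevalley--Eilenberg complex for the action of $\n$ on $B$ by right multiplication. It is a complex of finitely generated left $B$-modules.

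\begin{lem}\label{hw}
The homology $H$ of $C$ is killed by a finite product of special ideals.
\end{lem}

\begin{proof}
The algebra $D'$ is the completed direct sum of its weight spaces under $\ad\ft$. The weights are integral, so by Mahler's theorem the projections onto these spaces are pointwise limits of polynomials in $\ad\ft$. They therefore preserve every ideal. Hence $B$, $C$ and $H$ are graded by the root lattice, in the same completed sense.

We claim that the degrees occurring in $H$ have height bounded above. Let $B^\circ$ be the image of $D'^\circ$, and let $H^\circ\subset H$ be the image of the cycles lying in $B^\circ\otimes\bigwedge\n_\cO$. It is a finitely generated $D'^\circ$-module spanning $H$. By Cartan's homotopy formula, left multiplication by $x\in\n$ agrees on $H$ with the action of $\ad x$. Hence $\n_\cO H^\circ\subset H^\circ$. So $H^\circ/p$ is a finitely generated graded module over the polynomial ring $D'^\circ/p$, and the variables of positive height, which come from $p^m\n_\cO$, act as zero. Its heights are thus bounded above. The claim follows because $H^\circ$ is $p$-adically separated.

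By Noetherian induction it is enough to find, in any non-zero graded quotient of $H$, a homogeneous $v\ne0$ such that $D'v$ is killed by a special ideal. By the claim there are homogeneous $v\neq0$ with $\n v=0$. Choose one for which the set
\[
\Pi=\{\alpha\text{ simple}: h_\alpha v=j_\alpha v\text{ for some }j_\alpha\in\Z\}
\]
is maximal. For $\alpha\notin\Pi$ and $j\in\Z$, maximality shows that $h_\alpha-j$ is injective on $D_\ft v$.

Call an index $i$ \emph{dominant} if every simple root $\alpha$ of $\s_{i,E}$ lies in $\Pi$ and has $j_\alpha\ge0$. Suppose $i$ is dominant. If $f_\alpha^{j_\alpha+1}v=0$ for all these $\alpha$, then $U(\s_{i,E})v$ is finite dimensional. Its annihilator kills $D'v$, and we are done. Otherwise replace $v$ by a non-zero $f_\alpha^{j_\alpha+1}v$. This vector is again killed by $\n$, and $i$ is no longer dominant. The set $\Pi$ and the $j_\alpha$ belonging to the other factors are unchanged. So we may assume that no index is dominant. For each $i$ there is then a simple root $\alpha_i$ of $\s_{i,E}$ such that
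\begin{equation}\label{inj}
h_{\alpha_i}-j\text{ is injective on }D_\ft v\text{ for all integers }j\ge0.
\end{equation}

Regard $\mu\in I$ as a measure on $S\times R$. By (\ref{gauss}),
\[
0=\mu v=\int\exp(y^-(s))\,t(s)\,r\,v\;d\mu(s,r).
\]
For integers $n_i\ge0$, the component of this vector in degree $\deg v-\sum n_i\alpha_i$ is $\prod_i(f_{\alpha_i}^{n_i}/n_i!)\,w$, where
\[
w=\int\prod_i\eta_{\alpha_i}(s)^{n_i}\,t(s)\,r\,v\;d\mu(s,r)\ \in D_\ft v .
\]
Applying $\prod_ie_{\alpha_i}^{n_i}$ gives $\prod_i\prod_{0\le j<n_i}(h_{\alpha_i}-j)\,w=0$. So $w=0$ by (\ref{inj}).

The functions $\eta_{\alpha_i}$ separate the points of $S$. By Kaplansky's non-Archimedean Stone--Weierstrass theorem \cite{Ka}, polynomials in them are dense in $C(S,E)$. Hence $\int\varphi(s)t(s)rv\,d\mu=0$ for all continuous $\varphi:S\to E$. Approximating by locally constant functions, we get the same for all continuous $\varphi:S\to D_\ft$. Take $\varphi$ to be $t^{-1}$ times the characteristic function of a compact open set $\Omega\subset S$. We find that $v$ is killed by
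\[
\mu_\Omega=\int_{\Omega\times R}r\,d\mu(s,r)\ \in\Lambda(R)\subset A .
\]
Since $I\ne0$, the set $\{\mu_\Omega:\mu\in I\}$ is non-zero for some $\Omega$. It is stable under right multiplication by $R$, so the left ideal it generates in $A$ is a non-zero ideal. This ideal kills $v$ and commutes with $\s$, so it kills $D'v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ann}]
We pass from $H$ to $B$ by letting $\n$ vary over the flag variety, as Beilinson and Bernstein do in \cite{BB}. Let $\fq$ be the annihilator of $H$ in $D'$. We shall show that a power of $\fq$ kills $B$.

Let $\mathcal X$ be the rigid analytic flag variety of $\s_E$, and let $\mathcal N\subset\cO_{\mathcal X}\otimes\s_E$ be the bundle of nilradicals of Borel subalgebras, so that $\mathcal N\cong\Omega^1_{\mathcal X}$. The Weyl translates of the big cell cover the flag scheme over $\cO$. They give a finite covering of $\mathcal X$ by closed unit polydiscs. For an intersection $\cV$ of these, let
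\[
\mathcal C(\cV)=B\hot_E\Gamma(\cV,\textstyle\bigwedge\mathcal N)
\]
be the Chevalley--Eilenberg complex of the $\cO(\cV)$-Lie algebra $\mathcal N(\cV)$, acting by right multiplication on $B\hot\cO(\cV)$.

On $\cV$ we have $\mathcal N=\Ad(a)\n$, where $a$ is a product of root elements $x_\beta(b)$ with $b\in\cO(\cV)$ power bounded. If $x$ is the vector of the Chevalley basis belonging to $\beta$, the operators $(\ad x)^j/j!$ preserve $D'^\circ$ and tend pointwise to zero. So $x_\beta(b)$ acts on $D'\hot\cO(\cV)$ by the automorphism $\sum_jb^j(\ad x)^j/j!$, and this preserves $J\hot\cO(\cV)$ for every ideal $J$ of $D'$ (compare \cite[\S4.3]{AW3}). Thus $a$ gives a semilinear isomorphism $C\hot\cO(\cV)\cong\mathcal C(\cV)$. Completed tensor product over $E$ commutes with the homology of a complex of Banach spaces with closed boundaries. Hence $\fq$ kills the homology of $\mathcal C(\cV)$. It follows that a power $\fq^N$ kills the total homology of the \v Cech double complex formed from the $\mathcal C(\cV)$.

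Now take \v Cech cohomology first. The \v Cech complexes of the $\bigwedge^j\mathcal N$ have finite dimensional cohomology, hence closed boundaries, and we obtain the spaces $B\otimes H^i(\mathcal X,\Omega^j)$. These vanish for $i\ne j$, by GAGA and the corresponding fact for algebraic flag varieties. So the spectral sequence is concentrated in total degree zero and degenerates. In particular $B=B\otimes H^0(\mathcal X,\cO)$ is a subquotient of the total homology, and $\fq^NB=0$.

By Lemma \ref{hw} there are therefore special ideals with $\fj_1\cdots\fj_nV=0$. For a special ideal $\fj$, both $D\fj$ and $\fj D$ equal the closed ideal generated by $\fj$. So the subspaces $\fj_i\cdots\fj_nV$ are $D$-submodules, and they give the filtration.
\end{proof}

\subsection{Vanishing of the homological rank}

\begin{prop}\label{van}
Let $M$ be any $\Lambda(G)$-module of finite homological rank which is killed by a non-zero ideal. Then $\chi_*(G,M)=0$.
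\end{prop}

The factors in Proposition \ref{ann} need not have finite dimensional homology, and neither need $M$ over $G_0$. So we cannot simply add Euler characteristics. Instead we deform the Chevalley--Eilenberg complex until its homology becomes torsion, a property which does pass to extensions. In the semisimple directions we use the differential familiar from twisted de Rham cohomology.

Put $\fp=\rr A$. Let $u$ be a central variable, and put
\[
A_n=A[u]/(\fp^n,u^n),\qquad \cA=\varprojlim A_n .
\]
Take a basis of $\rr$ adapted to the lower central series. Then $\fp^n$ is the closed span of the monomials of weight at least $n$. So $A[u]$ embeds in $\cA$, and $\cA$ is a complete local ring whose associated graded ring is $U(\mathrm{gr}\,\rr_E)[u]$. In particular $\cA$ is a Noetherian domain, and submodules of finitely generated $\cA$-modules are closed.

Let $\s$ act trivially on $A_n$, and let $y\in\rr$ act by $a\mapsto-ay$. Let $\theta(x,y,z)=\kappa(x,[y,z])$, where $\kappa$ is the Killing form of $\g$. This is a $G$-invariant $3$-cocycle, the sum of the Cartan $3$-forms $\theta_i$ of the $\s_i$. For a $D$-module $V$ put
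\[
Q_n(V)=\textstyle\bigwedge\g_E\otimes A_n\otimes V,\qquad \partial=d+u\,\iota_\theta .
\]
Here $d$ is the Chevalley--Eilenberg differential for $A_n\otimes V$, and $\iota_\theta$ is contraction with $\theta$. Since $\theta$ is closed and of odd degree, $\partial^2=0$. So the $Q_n(V)$ form a tower of $\Z/2$-graded complexes of left $A[u]$-modules, exact in $V$.

Call a tower $(T_n)$ of $A[u]$-modules \emph{negligible} if there is $z\ne0$ in $A[u]$ such that, for each $n$, the image of $zT_{n'}$ in $T_n$ is zero for some $n'\ge n$. Since $A[u]$ is a domain, negligible towers are closed under subquotients and extensions.

\begin{lem}\label{neg}
If $V$ is killed by a special ideal, the homology of the tower $Q_n(V)$ is negligible.
\end{lem}

\begin{proof}
Suppose first that the ideal has finite codimension in $U(\s_{i,E})$. Then $V=\bigoplus W\otimes V_W$, where $W$ runs over finite dimensional simple $\s_{i,E}$-modules and the remaining factors of $\g$ act on $V_W$. Each corresponding summand of $Q_n(V)$ is a tensor product over $E[u]$, one factor of which is
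\[
\big(\textstyle\bigwedge\s_{i,E}\otimes W[u],\ d+u\,\iota_{\theta_i}\big).
\]
We claim that $u$ kills the homology of this factor. If $W$ is non-trivial, then $d$ is exact by Whitehead's lemma. Hence so is $d+u\iota_{\theta_i}$, by induction on the top exterior degree of a cycle. If $W$ is trivial, the same applies to the sum of the non-trivial isotypic components of $\bigwedge\s_{i,E}$. On the invariants $d=0$, and $\iota_{\theta_i}$ is dual to multiplication by $\theta_i$ on $H^*(\s_{i,E})$. This cohomology is the exterior algebra on its primitive elements, and $\theta_i$ is a non-zero primitive element \cite{Ko}. So $\iota_{\theta_i}$ is exact there, and the claim follows.

On a finite free complex over the principal ideal domain $E[u]$, an element which kills the homology is null-homotopic. So $u$ kills the homology of $Q_n(V)$.

Now suppose that $V$ is killed by a non-zero ideal $\fj$ of $A$. Filter $Q_n(V)$ by the degree in $\bigwedge\s_E$. The graded pieces have as homology finite sums of copies of
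\[
H_*(\rr_E,A/\fp^n\otimes V)\otimes E[u]/u^n=\Tor^A_*(A/\fp^n,V)\otimes E[u]/u^n .
\]
The ideal $\fp$ has a centralising sequence of generators, so it has the Artin--Rees property \cite[4.2.7]{MR}. Consequently the towers $\Tor_j^A(A/\fp^n,A/\fj)$ are pro-zero for $j>0$. For $j=0$ they are killed by $\fj$. Both statements persist for arbitrary free $A/\fj$-modules. Resolving $V$ by such modules shows that each tower $\Tor_i^A(A/\fp^n,V)\otimes E[u]/u^n$ is negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{van}]
Let $I\ne0$ be the annihilator of $M$ in $\Lambda(G_0)$, and put $V=D\otimes_{\Lambda(G_0)}M$. Since $ID\subset DI$, the ideal $I$ kills $V$. By Proposition \ref{ann} and Lemma \ref{neg}, the homology of $Q_n(V)$ is negligible. Let $z$ be an element witnessing this.

Put $Q=\varprojlim Q_n(V)$. Modulo the maximal ideal of $\cA$ it becomes $(\bigwedge\g_E\otimes V,d)$, whose homology is $\overline H=E\otimes\cH_*(G_0,M)$ by (\ref{bc}). Write this reduced complex as $\overline H\oplus C'\oplus dC'$, with $d$ injective on $C'$. By completeness,
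\[
Q'=(\cA\hot C')\oplus\partial(\cA\hot C')
\]
is a contractible subcomplex of $Q$ with a complement as an $\cA$-module. It therefore has a complement $Q''$ as a complex. The reduction of $Q''$ is $\overline H$, with zero differential.

We next cut out the $G$-invariant part. The group $G$ acts on $V$ by $g(b\otimes x)=\Ad(g)b\otimes gx$. Because $\Ad(g)$ is unipotent on $\rr$, it acts there as $\exp(\ad y_g)$, where $y_g$ is the component of $\log g$ in $\rr$. Hence
\[
\omega\otimes a\otimes v\longmapsto\Ad(g)\omega\otimes a\exp(-y_g)\otimes gv
\]
is an $\cA$-linear chain map of $Q$. On $\overline H$ it induces the natural action of $g$.

Average these maps over representatives for $G/G_0$, restrict to $Q''$ and project back to $Q''$. The resulting chain map reduces to the projection of $\overline H$ onto $\overline H{}^{G}=E\otimes\cH_*(G,M)$. Iterating $x\mapsto3x^2-2x^3$ and passing to the limit gives an idempotent chain map with the same reduction. Its image $P$ is a direct summand of $Q$ whose reduction is the finite dimensional space $E\otimes\cH_*(G,M)$. So $P$ is a $\Z/2$-graded complex of finitely generated free $\cA$-modules, and
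\[
\rk_\cA P_{\rm even}-\rk_\cA P_{\rm odd}=\chi_*(G,M).
\]
For a cycle $x\in P$, negligibility gives $zx\in\partial P+(\fp^n,u^n)P$ for all $n$. As $\partial P$ is closed, $zx\in\partial P$. Thus $P$ becomes exact over the skew field of fractions of $\cA$, and $\chi_*(G,M)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, (ii)$\Rightarrow$(i)]
Take $N\subset M$ as in Proposition \ref{baire}. Howson's theorem gives $\chi_*(G,N)=\rk_{\Lambda(G)}(N)=\rk_{\Lambda(G)}(M)$. By the long exact homology sequence, $M/N$ has finite homological rank and $\chi_*(G,M)=\chi_*(G,N)+\chi_*(G,M/N)$. The last term is zero by Proposition \ref{van}.
\end{proof}

\section{Failure of the Formula for the Remaining Groups}

If $G$ has a finite subgroup $\Delta\ne1$, then $\Lambda(G)\otimes_{\Z_p[\Delta]}\Z_p$ has rank $1/|\Delta|$. By Shapiro's Lemma it has $\chi_*=1$, so (i) fails.

From now on $G$ is torsion free, hence pro-$p$, and some element of $G$ is not unipotent on $\rr$. We must construct a compact torsion module of finite homological rank with $\chi_*\ne0$. We work first with graded modules over $U=U(\g_E)$, and transfer the result to $G$ afterwards.

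\subsection{Graded modules}

For $g\in G$ write the Jordan decomposition of $\Ad(g)$ as $\sigma\exp(\delta)$. Here $\sigma$ is a semisimple automorphism of $\g$, and $\delta$ is a nilpotent derivation commuting with it. We take $E$ large enough to contain the eigenvalues of $\sigma$.

\begin{lem}\label{choice}
There are $g\in G$ and a non-zero $g$-stable abelian ideal $\fa$ of $\g$, contained in the ideal generated by $(\sigma-1)\g$, with the following property. Let $x_1,\dots,x_l$ be an eigenbasis of $(\sigma-1)\fa_E$, with eigenvalues $\alpha_1,\dots,\alpha_l$, and put $c=\dim\fa-l$. Then either $c=0$, or both of the following hold.
\begin{enumerate}
\item[(a)] No $\alpha_i$ is a root of unity.
\item[(b)] There are $f_1,\dots,f_c\in\Sym(\fa_E)$, fixed by $\sigma$ and central in $U$, such that $x_1,\dots,x_l,f_1,\dots,f_c$ is a homogeneous system of parameters of $\Sym(\fa_E)$.
\end{enumerate}
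\end{lem}

\begin{proof}
If $g$ is not unipotent on $\rr$, the ideal generated by $(\sigma-1)\g$ meets $\rr$ non-trivially. We take $\fa$ to be a minimal non-zero $g$-stable ideal of $\g$ in this intersection. It is soluble and minimal, hence abelian. It remains to choose $g$.

Suppose first that every element of $\g$ acts nilpotently on $\rr$, and take any $g$ which is not unipotent on $\rr$. By Engel's theorem and minimality, $\fa$ is central, and so it is irreducible under $g$. Either $c=0$, or $\fa$ is a line fixed by $g$. In the second case $l=0$, and we let $f_1$ span $\fa$.

Otherwise, take an open subgroup $G'$ so small that it stabilises every ideal of $\g$, that $\Ad(G')$ has connected Zariski closure, and that no eigenvalue of an element of $\Ad(G')$ is a root of unity other than $1$. Choose $g\in G'$ minimising the multiplicity of the eigenvalue $1$ on $\g$. On each ideal, and on each quotient of $\g$, this multiplicity is minimal on a dense open subset of the Zariski closure. Since multiplicities add, $g$ minimises it on every ideal. In particular $g$ is not unipotent on $\rr$, and (a) holds.

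The Zariski closure $\mathbf L$ of the image of $G'$ in $\mathrm{GL}(\fa)$ is connected. It is reductive, because $\fa$ is irreducible. Over $\overline\Q_p$, let $\mathbf T$ be a maximal torus containing $\sigma|_\fa$. By the choice of $g$, the subspace
\[
(\fa^*)^\sigma=\{x_1=\dots=x_l=0\}
\]
equals $(\fa^*)^{\mathbf T}$. Let $v\ne0$ lie in it. Its orbit under a Borel subgroup containing $\mathbf T$ is an orbit of a unipotent group, and so is closed. As the flag variety is complete, $\mathbf Lv$ is closed too. Hence some homogeneous $\mathbf L$-invariant of positive degree is non-zero at $v$.

So the invariants of positive degree have no common zero on the $c$-dimensional space $(\fa^*)^\sigma$ except the origin. Raise a set of homogeneous generators to a common degree, and let $f_1,\dots,f_c$ be general linear combinations of the results. They satisfy (b).
\end{proof}

Fix $g$ and $\fa$. The algebra $U$ is graded by the subgroup of $E^\times$ generated by the eigenvalues of $\sigma$. We call the degrees \emph{weights}, and write them multiplicatively. For a finitely generated graded $U$-module $Y$, the space $H_*(\g_E,Y)$ is finite dimensional and graded by weight. Let $h(Y)$ be its part of weight $1$.

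\begin{prop}\label{alg}
Suppose $c>0$. There are finitely generated graded $U$-modules $P$ and $P'$, killed by a power of $\fa$, and graded surjections $\phi,\psi:P\to P'$ with the following properties. The map $\psi_*:h(P)\to h(P')$ is an isomorphism, and $e=\phi_*\psi_*^{-1}$ is a projection onto a line in homological degree zero.
\end{prop}

\begin{proof}
Each $f_j$ has weight $1$ and lies in the ideal of $U$ generated by the elements of weight different from $1$. So we can write
\[
f_j=\sum_ru_{jr}v_{jr},
\]
where $v_{jr}$ has weight $\beta_{jr}\ne1$ and $u_{jr}$ has weight $\beta_{jr}^{-1}$. Let $b$ bound the Poincar\'e--Birkhoff--Witt degrees of all these elements.

For positive integers $m_1,\dots,m_l$ and $k=0,1,2$, put
\[
Y(k)=U\Big/\sum_iUx_i^{m_i+kb}.
\]
This module is induced from $\Sym(\fa_E)$, and by (b) it is free over $E[f_1,\dots,f_c]$. The Koszul complex shows that its homology is an exterior algebra on classes of degree one and weights $\alpha_i^{m_i+kb}$.

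Put $Y=Y(0)$ and $Y'=Y(2)$, with projection $\pi:Y'\to Y$. Let $Y_j$ be the sum over $r$ of copies of $Y(1)$, the generator of the $r$th copy having weight $\beta_{jr}$. By (a), if $(m_i)$ avoids finitely many affine hyperplanes then
\begin{equation}\label{acyc}
h(Y')\cong h(Y)=E\ \text{ in degree zero},\qquad h(Y_j)=0 ,
\end{equation}
the isomorphism being $\pi_*$. Fix such $(m_i)$. Since these modules are free over $E[f_1,\dots,f_c]$, the map $\pi_*$ remains bijective, and $h(Y_j)$ remains zero, after division by any subset of the $f_i$.

For $x\in\fa_E$ we have $(\ad x)^2=0$ on $\g_E$. So $x^{m+b}w\in Ux^m$ whenever $w\in U$ has degree at most $b$. Right multiplication by the $u_{jr}$ and by the $v_{jr}$ therefore defines graded maps
\[
Y'\xrightarrow{\ u_j\ }Y_j\xrightarrow{\ v_j\ }Y,\qquad v_j\circ u_j=f_j\pi .
\]
Define
\[
Z_j=\cok\big((f_j,u_j):Y'\longrightarrow Y'\oplus Y_j/f_jY_j\big).
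\]
This is an extension of $Y'/f_jY'$ by $Y_j/f_jY_j$, so it is free over the polynomial ring in the other $f_i$. It has two surjections onto $Y/f_jY$, namely
\[
\psi_j=(\pi,0),\qquad\phi_j=(\pi,-v_j).
\]
By (\ref{acyc}), $\psi_j$ induces an isomorphism on $h$, and continues to do so modulo any subset of the $f_i$ with $i\ne j$. Put
\[
P'=Y/(f_1,\dots,f_c),\qquad \overline Z_j=Z_j/(f_i:i\ne j).
\]
By (b) these are killed by a power of $\fa$. The maps $\phi_j,\psi_j:\overline Z_j\to P'$ define an endomorphism $e_j=\phi_{j*}\psi_{j*}^{-1}$ of $h(P')$.

The $f_i$ are central and lie in the augmentation ideal, so they act as zero on all homology groups. The spaces $h_j=h(Y/(f_1,\dots,f_j))$ therefore form a chain
\[
E=h_0\subset h_1\subset\dots\subset h_c=h(P').
\]
The maps $\phi_j$ and $\psi_j$ both restrict to $\pi$ on $Y'$. So $e_j$ is the identity on $h_0$.

We claim that $e_j(h_j)\subset h_{j-1}$. For this, work modulo $f_1,\dots,f_{j-1}$ only; the same formula $\phi_{j*}\psi_{j*}^{-1}$ then gives the restriction of $e_j$ to $h_j$. Let $\widetilde Z$ be the cokernel of $(f_j,u_j):Y'\to Y'\oplus Y_j$. The surjection $\widetilde Z\to Z_j$ has kernel $f_jY_j\cong Y_j$, so it induces an isomorphism on $h$. Its composite with $\phi_j$ lifts to the map $(\pi,-v_j):\widetilde Z\to Y$, which is well defined because $v_j\circ u_j=f_j\pi$. Thus $\phi_{j*}$ factors through $h_{j-1}$, as claimed.

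It follows that $e_1e_2\cdots e_c$ is a projection of $h(P')$ onto $h_0$. Finally put
\[
P=\Big\{(z_j)\in\prod_{j=1}^c\overline Z_j:\ \psi_j(z_j)=\phi_{j+1}(z_{j+1})\text{ for }1\le j<c\Big\},
\]
with $\phi(z)=\phi_1(z_1)$ and $\psi(z)=\psi_c(z_c)$. Both maps are surjective. The kernel of $\psi$ is filtered by the kernels of the $\psi_j$, on which $h$ vanishes. So $\psi_*$ is an isomorphism, and $\phi_*\psi_*^{-1}=e_1\cdots e_c$.
\end{proof}

\subsection{Passage to compact modules}

\begin{prop}\label{tr}
Consider a finite collection of finitely generated graded $U$-modules $Y$, each killed by a power of $\fa$. There is a functor $\cT$, defined on these modules and the graded maps between them, with the following properties.
\begin{enumerate}
\item[(a)] $\cT(Y)=\Q_p\otimes M_Y$, for a compact $\Lambda(G)$-module $M_Y$ which has no $p$-torsion and is killed by a non-zero ideal.
\item[(b)] Each $\cT(\phi)$ is a scalar multiple of a continuous map of the modules $M_Y$, and is surjective if $\phi$ is.
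\item[(c)] $\cH_*(G,\cT(Y))\cong h(Y)$, naturally in $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $N\ge2$ such that $|\beta-1|>p^{-N}$ for each weight $\beta\ne1$ occurring in one of the $H_*(\g_E,Y)$. The eigenvalues of $\sigma$ are units, and $\delta$ is nilpotent and commutes with $\sigma$. So there is a small lattice $\cL\subset\g$ stable under $\sigma^{\pm1}$ and $p^{-N-1}\delta$. The element $g$ normalises $G_0=\exp(q\cL)$.

Form the Lie algebra $\widetilde\g=\g\rtimes\Q_p\nu$, with $[\nu,x]=\delta(x)$ and $\sigma(\nu)=\nu$. Put
\[
\widetilde D=D(\cL\oplus\Z_pp^{-N}\nu),\qquad V=\widetilde D\otimes_UY,\qquad W=\Lambda(G)\otimes_{\Lambda(G_0)}V .
\]
Let $\sigma$ act on $Y$ through the weights, and on $V$ diagonally. The bounded operator $\gamma=\exp(\nu)\sigma$ on $V$ satisfies $\gamma x\gamma^{-1}=\Ad(g)x$ for $x\in\g$. Hence
\[
\rho(\lambda\otimes v)=\lambda g^{-1}\otimes\gamma v
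\]
defines a $G$-equivariant endomorphism of the Banach space $W$.

We show that $\rho-1$ is injective with closed image. Put $y=\log g\in\g$, and let $\ell$ be the bounded operator on $V$ which acts on vectors of weight $\beta$ by $\log\beta$. The operators $y$, $\nu$ and $\ell$ commute. Since $\ad y=\log\sigma+\delta$, the operator $z=\nu+\ell-y$ commutes with $\widetilde\g$. On
\[
U(\widetilde\g_E)\otimes_UY=\bigoplus_{j\ge0}\nu^j\otimes Y
\]
it raises the degree in $\nu$ by exactly one, so it is injective there. By flatness it is injective on $V$. Its image is a $\widetilde D$-submodule, and so is closed. For $n$ a large power of $p$, the map $\rho^n$ is induced by $g^{-n}\gamma^n=\exp(nz)$, and $\exp(nz)-1$ is $z$ times an invertible operator. So $\rho^n-1$ is bounded below, and therefore so is $\rho-1$.

Thus $W_Y=W/(\rho-1)W$ is a Banach space. It is functorial in $Y$, and surjections are preserved. By Shapiro's Lemma, (\ref{bc}) and the flatness of $\widetilde D$ over $U$,
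\[
\cH_*(G,W)=H_*(\g_E,V)=E\langle p^{-N}\nu\rangle\otimes_E H_*(\g_E,Y),
\]
where the Tate algebra $E\langle p^{-N}\nu\rangle$ is $\widetilde D/\g\widetilde D$. On the part of weight $\beta$, the map $\rho-1$ is multiplication by $\beta\exp(\nu)-1$. This is a unit if $\beta\ne1$, and is $\nu$ times a unit if $\beta=1$. The long exact sequence gives $\cH_*(G,W_Y)=h(Y)$.

Since $\fa$ is an ideal of $\widetilde\g$, a power of $\fa$ kills $V$. So does a power of $\exp(x)-1$, for $0\ne x\in\fa\cap q\cL$. Take $G_1\subset G_0$ open and normal in $G$. The annihilator of $V$ in $\Lambda(G_1)$ is then non-zero, and the product of its finitely many $G$-conjugates kills $W$. So $W_Y$ is killed by a non-zero ideal of $\Lambda(G)$.

Give $W_Y$ a $G$-invariant norm. Let $\cT(Y)$ be its continuous double dual over $\Q_p$, and let $M_Y$ be the unit ball of $\cT(Y)$, which is compact in the weak$^*$ topology. The action of $G$ on $W_Y$ is continuous for the operator norm. So on each $M_Y/p^n$ it factors through a finite quotient, and $M_Y$ is a compact $\Lambda(G)$-module. Double duality preserves annihilators and surjections, which gives (a) and (b). A resolution of $\Z_p$ by finitely generated free modules computes $\cH_*(G,W_Y)$ by a complex of Banach spaces. Its homology is finite dimensional, so its boundaries are closed, and its double dual has the same homology. This gives (c).
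\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, (i)$\Rightarrow$(ii)]
Suppose first that $c=0$. The module $U/U\fa$ has homology $\bigwedge\fa_E$, on which $\sigma$ has alternating trace $\prod_i(1-\alpha_i)\ne0$. So the part of some weight has non-zero Euler characteristic. Shift the grading to make this weight $1$, and call the resulting module $Y$. Then $M_Y$ is torsion and $\chi_*(G,M_Y)\ne0$.

If $c>0$ we use a form of the Eilenberg swindle. Apply $\cT$ to the maps of Proposition \ref{alg}, keeping the names $\phi$ and $\psi$. Put $M_1=M_P$ and $M_2=\phi(M_1)$. By the open mapping theorem there is $t\ge0$ with $p^t\psi(M_1)\subset M_2$. The continuous map
\[
\Psi:\prod_{n\ge0}M_1\longrightarrow\prod_{n\ge0}M_2,\qquad (z_n)\longmapsto\big(\phi(z_{n+1})-p^t\psi(z_n)\big)
\]
is surjective, since one can solve successively for $z_1,z_2,\dots$. Its kernel $M$ is compact and is killed by a non-zero ideal.

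Homology commutes with products. The groups $H_i(G,M_1)$ and $H_i(G,M_2)$ are compact of finite $\Z_p$-rank, so their torsion has finite exponent. Hence, using $\psi_*$ to identify $h(P)$ with $h(P')$, we may identify $\cH_*$ of both products with the space of bounded sequences in $h(P')$. The map induced by $\Psi$ is then
\[
(w_n)\longmapsto(e\,w_{n+1}-p^tw_n).
\]
On sequences in the kernel of $e$ this is bijective. On sequences in the image of $e$ it is surjective, and its kernel consists of the sequences $(p^{tn}w)$. Therefore $\cH_0(G,M)\cong E$, and $\cH_i(G,M)=0$ for $i>0$. So $M$ has rank zero, while $\chi_*(G,M)=[E:\Q_p]$.
\end{proof}

\begin{ex}
For the Galois group of a false Tate extension a counterexample can be written down directly. Let $p$ be odd and let $G=\Z_p\rtimes\Gamma$, where a generator $\gamma$ of $\Gamma\cong\Z_p$ acts on the normal subgroup $\Z_p$ as multiplication by $1+p$. Let $M=\Z_p[[s]]$, with the normal subgroup acting trivially and $\gamma$ acting as $1+p^2s$. Then $M$ is a compact torsion module.

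The homology of the normal subgroup is $M$ in degree zero, and a twist of $M$ in degree one. On the first, $\gamma-1$ acts as $p^2s$. On the second it acts as $(1+p)(1+p^2s)-1$, which is $p$ times a unit. So $\chi_*(G,M)=1$.

Condition (ii) cannot be read off from the Lie algebra, even for torsion free groups. The group $\Z_p[\zeta_p]\rtimes\Z_p$, in which a generator of $\Z_p$ acts by $\zeta_p$, is torsion free and has abelian Lie algebra. By Theorem \ref{A}, statement (i) fails for this group and holds for its abelian subgroup of index $p$.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Am} S.~A.~Amitsur, Generalized polynomial identities and pivotal monomials, \emph{Trans. Amer. Math. Soc.} 114 (1965), 210--226.
\bibitem{AW1} K.~Ardakov and S.~Wadsley, $K_0$ and the dimension filtration for $p$-torsion Iwasawa modules, \emph{Proc. London Math. Soc.} 97 (2008), 31--59.
\bibitem{AW2} K.~Ardakov and S.~Wadsley, On irreducible representations of compact $p$-adic analytic groups, \emph{Ann. of Math.} 178 (2013), 453--557.
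\bibitem{AW3} K.~Ardakov and S.~Wadsley, Verma modules for Iwasawa algebras are faithful, \emph{M\"unster J. Math.} 7 (2014), 5--26.
\bibitem{BB} A.~Beilinson and J.~Bernstein, A generalization of Casselman's submodule theorem, in \emph{Representation theory of reductive groups}, Progr. Math. 40, Birkh\"auser, 1983, 35--52.
\bibitem{CH} J.~Coates and S.~Howson, Euler characteristics and elliptic curves II, \emph{J. Math. Soc. Japan} 53 (2001), 175--235.
\bibitem{Fu} W.~Fu, Sharp bounds for multiplicities of Bianchi modular forms, arXiv:2201.11190.
\bibitem{Ho} S.~Howson, Euler characteristics as invariants of Iwasawa modules, \emph{Proc. London Math. Soc.} 85 (2002), 634--658; arXiv:math/9907215.
\bibitem{Ka} I.~Kaplansky, The Weierstrass theorem in fields with valuations, \emph{Proc. Amer. Math. Soc.} 1 (1950), 356--357.
\bibitem{Ko} J.-L.~Koszul, Homologie et cohomologie des alg\`ebres de Lie, \emph{Bull. Soc. Math. France} 78 (1950), 65--127.
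\bibitem{Li} M.~F.~Lim, Notes on the fine Selmer groups, arXiv:1306.2047.
\bibitem{Ma1} S.~Mann, Faithfulness of generalised Verma modules for Iwasawa algebras, arXiv:2202.08170.
\bibitem{Ma2} S.~Mann, Faithfulness of highest-weight modules for Iwasawa algebras in type D, arXiv:2410.20246.
\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.
\bibitem{Ne} A.~Neumann, Completed group algebras without zero divisors, \emph{Arch. Math.} 51 (1988), 496--499.
\bibitem{ST} P.~Schneider and J.~Teitelbaum, Algebras of $p$-adic distributions and admissible representations, \emph{Invent. Math.} 153 (2003), 145--196.
\bibitem{St} I.~Stanciu, Primitive ideals in the affinoid enveloping algebras of semisimple Lie algebras, arXiv:2103.16906.
\bibitem{Wa} S.~Wadsley, Euler characteristics, Akashi series and compact $p$-adic Lie groups, arXiv:0909.3763.
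\end{thebibliography}

\end{document}
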